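\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cup}{}
\renewcommand{\Cup}{{\cup}}
\renewcommand{\Cap}{{\cap}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{A short proof of the classification of tensor categories\\ with $SO(4)$ fusion rules}
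\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Copeland and Edie-Michell classified the pivotal tensor categories with the fusion rules of $SO(4)$ or of one of its truncations, together with their braidings. We give a short proof of their theorem, in which two commuting Temperley--Lieb algebras are read off from the fusion rules. The proof needs no pivotal structure. We also amend the statement for one truncation, where $\Rep(D_8)$ and $\Rep(Q_8)$ must be added to the list.
\end{abstract}

\section{Introduction}

Given a semisimple Lie group $G$, one would like to know all tensor categories that share the fusion rules of $\Rep(G)$, or of its truncations at roots of unity. This problem was solved for $SU(2)$ in \cite{FK93} and for $SU(N)$ in \cite{KW93}. For ribbon categories it was solved for $O(N)$ and $Sp(N)$ in \cite{TW05}, and for $SO(N)$ with $N\neq4$ in \cite{Cop20}. Copeland and Edie-Michell \cite{CE21} then settled the case of $SO(4)$, and the purpose of this note is to simplify their proof.

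The argument of \cite{CE21} obtains two parameters from the classification of $SO(3)$ type categories \cite{EO18}. It sets up a skein theory with bubble and triangle relations, shows that these evaluate all closed diagrams, and finds the Fourier transform of the generators by diagonalising a convolution algebra. The braidings are found by lifting the $SO(3)$ type braidings of \cite{TW05} and solving a system of equations with unknown signs.

We avoid these steps by working with two particular idempotents. Let $X$ be the vector object. The algebra $X\otimes X$ has two evident subalgebras, one for each factor of the root system $A_1\times A_1$. The fusion rules force the projections $e$ and $f$ onto them to be conditional expectations, and this implies that the Fourier transform of $e$ is a multiple of $f$. The conditional expectation identities then say that $e$ and $f$ generate two commuting Temperley--Lieb algebras, which determine the category. For the braidings, one comparison of coefficients shows that the crossing is a product of two factors, and each factor is a Kauffman crossing.

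The fusion rings $K_{n_1,n_2}$, the categories $\Cc_{q_1,q_2}$ and the Kauffman crossings $\sigma(s)$ in the following statement are recalled in Section~\ref{sec:prelim}.

\begin{thm}\label{thm:main}
Let $n_1,n_2\in\{2,3,\dots\}\cup\{\infty\}$, and let $\Cc$ be a semisimple tensor category with fusion rules $K_{n_1,n_2}$.
\begin{enumerate}
\item With exactly two exceptions, $\Cc$ is monoidally equivalent to some $\Cc_{q_1,q_2}$ in which $q_i^2$ has order $n_i+1$, the value $q_i^2=1$ being also allowed when $n_i=\infty$. The exceptions are $\Rep(D_8)$ and $\Rep(Q_8)$, for $n_1=n_2=3$. There are monoidal equivalences
\[ \Cc_{q_1,q_2}\simeq\Cc_{q_2,q_1}\simeq\Cc_{q_1,q_2^{-1}}\simeq\Cc_{q_1^{-1},q_2}\simeq\Cc_{-q_1,-q_2}. \]
\item Each element of the set
\[ \{(s_1,s_2): s_1^2=-q_1^{\pm1},\ s_2^2=-q_2^{\pm1}\}\,/\,(s_1,s_2)\sim(-s_1,-s_2) \]
defines a braiding on $\Cc_{q_1,q_2}$ with $c_{X,X}=\sigma(s_1)\boxtimes\sigma(s_2)$, and there are no other braidings. If $n_1,n_2>2$, different elements give different braidings. The number of braidings is $8$, $4$ or $2$, according as the condition ``$n_i=2$ or $q_i^2=1$'' holds for neither, one or both of $i=1,2$.
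\end{enumerate}
\end{thm}

\begin{remark}
This differs in three ways from the December 2021 statement of \cite[Theorem 1.1]{CE21}. First, $\Cc$ is not assumed to be pivotal. Second, the representation categories of the dihedral and quaternion groups of order $8$ are listed. They are pivotal and have fusion rules $K_{3,3}$, but we will see that they are not of the form $\Cc_{q_1,q_2}$, so this amendment is necessary. Third, the count of braidings allows for the fact that $q_i=q_i^{-1}$ when $q_i^2=1$.
\end{remark}

Several of our ideas have earlier sources. From \cite{CE21} we take the use of the Fourier transform, the observation that a summand of $X^{\otimes3}$ is needed to determine it, and the dimension count that ends Proposition~\ref{prop:rec}. The idempotents $e$ and $f$ are biprojections in the sense of Bisch \cite{Bis94,BJ97}, and Lemma~\ref{lem:exchange} is a form of his exchange relation. Liu \cite[Section 3]{Liu16} obtained tensor products inside subfactor planar algebras from pairs of commuting and co-commuting biprojections. That is the closest precedent for our approach, though we have no positivity and use the fusion rules in its place. Recovering a category from its tower of endomorphism algebras is a method of \cite{KW93,TW05}. Categorifications of a product of two fusion rings are studied in \cite{ENO26}; our rings are only the even parts of such products, and we do not use those results.

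Beyond generalities on tensor categories, the proof relies on the standard Temperley--Lieb facts listed in Section~\ref{sec:TL}. For the single ring $K_{3,3}$ we appeal, as \cite{CE21} does, to Tambara and Yamagami \cite{TY98}.

The paper is arranged as follows. Section~\ref{sec:prelim} defines $\Cc_{q_1,q_2}$ and gives a criterion for recognising it. Section~\ref{sec:monoidal} verifies this criterion and proves part 1 of the theorem. Section~\ref{sec:braid}, which is independent of Section~\ref{sec:monoidal}, proves part 2.

\section{Preliminaries}\label{sec:prelim}

Our general reference is \cite{EGNO15}. Tensor categories are $\C$-linear, semisimple and rigid, with simple unit and finite-dimensional Hom spaces, and we take them to be strict. We write $W^k$ for $W^{\otimes k}$ and $\id_k$ for its identity morphism, with $\id=\id_1$. For $g\in\End(W^2)$, the symbol $g_i$ means $g$ acting on factors $i$ and $i+1$ of a power of $W$.

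A \emph{self-duality} of $W$ is a pair $\Cup:\one\to W^2$, $\Cap:W^2\to\one$ satisfying the zigzag identities
\[ (\Cap\otimes\id)(\id\otimes\Cup)=\id=(\id\otimes\Cap)(\Cup\otimes\id). \]
We call the scalar $\Cap\Cup$ its \emph{loop value}, and put $U=\Cup\Cap$. If $W$ is a simple object of a tensor category, then $\one$ occurs exactly once in $W^2$. Hence the loop value is non-zero and does not depend on the self-duality.

\subsection{Tensor categories with $SO(4)$ fusion rules}\label{sec:TL}

Define polynomials by $S_0=1$, $S_1=\xi$ and $S_{i+1}=\xi S_i-S_{i-1}$, and set $S_\infty=0$. Let $q\in\C^\times$ with $\delta=q+q^{-1}\neq0$, so that $S_i(\delta)=q^i+q^{i-2}+\dots+q^{-i}$. Let $n(q)\geq2$ be the least $n$ with $S_n(\delta)=0$. Then $n(q)+1$ is the order of $q^2$, except that $n(q)=\infty$ when $q^2=1$.

Let $\TL_\delta$ be the Temperley--Lieb category with loop value $\delta$, and let $V$ be its generating object. We use the following standard facts \cite{Wen87,Kau90}, \cite[Chapter XII]{Tur94}.
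\begin{enumerate}[(T1)]
\item The algebra $\TL_\delta(k,k)$ has generators $U_1,\dots,U_{k-1}$ and defining relations $U_i^2=\delta U_i$, $U_iU_{i\pm1}U_i=U_i$, and $U_iU_j=U_jU_i$ for $|i-j|>1$.
\item For finite $i\leq n(q)$, the $i$-th Jones--Wenzl idempotent defines an object $V_i$ of the Cauchy (additive and idempotent) completion of $\TL_\delta$. It has a self-duality with loop value $S_i(\delta)$. We have $V_0=\one$, $V_1=V$, and $V\otimes V_i\cong V_{i-1}\oplus V_{i+1}$ for $1\leq i<n(q)$.
\item The quotient of this completion by the radical of the trace pairing is a tensor category $\A_q$. Its simple objects are the $V_i$ with $i<n(q)$, and its Grothendieck ring is $\Z[\xi]/(S_{n(q)})$, with $[V_i]=S_i$.
\item If $s^2=-q^{\pm1}$, then $\A_q$ has a braiding whose value on $V\otimes V$ is $\sigma(s)=s+s^{-1}U$.
\end{enumerate}

\begin{defn}
The category $\Cc_{q_1,q_2}$ is the tensor subcategory of $\A_{q_1}\boxtimes\A_{q_2}$ generated by $X=V\boxtimes V$. For $n_i=n(q_i)$, its Grothendieck ring $K_{n_1,n_2}$ is the subring of $\Z[\xi,\eta]/(S_{n_1}(\xi),S_{n_2}(\eta))$ with basis
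\[ S_i(\xi)S_j(\eta),\qquad 0\leq i<n_1,\quad 0\leq j<n_2,\quad i+j\text{ even}. \]
A tensor category \emph{has fusion rules $K_{n_1,n_2}$} if its Grothendieck ring is isomorphic to this one as a based ring.
\end{defn}

Fix such a category $\Cc$. Write $X_{i,j}$ for the simple object of class $S_i(\xi)S_j(\eta)$, and let $X_{i,j}=0$ when $i\geq n_1$ or $j\geq n_2$. Every simple object is self-dual and occurs in a power of $X=X_{1,1}$. Choose a self-duality of $X$, with loop value $d\neq0$. We have
\[ X^2\cong\one\oplus X_{2,0}\oplus X_{0,2}\oplus X_{2,2}, \]
so the algebra $R=\End(X^2)$ is commutative.

\begin{defn}
Let $p=d^{-1}U$, $e$ and $f$ be the idempotents of $R$ whose images are, respectively,
\[ \one,\qquad A=\one\oplus X_{2,0},\qquad B=\one\oplus X_{0,2}. \]
\end{defn}

Thus $ef=p$, and $R$ is spanned by $1,e,f,p$. The classes of $X$, $A$ and $B$ are $\xi\eta$, $\xi^2$ and $\eta^2$. In $\Cc_{q_1,q_2}$ we have $\delta_1f=U\boxtimes1$ and $\delta_2e=1\boxtimes U$, where $\delta_i=q_i+q_i^{-1}$.

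\subsection{Reconstruction from Temperley--Lieb generators}

The next proposition says that three relations in $\End(X^3)$ suffice to identify $\Cc$.

\begin{prop}\label{prop:rec}
Let $\delta_i=q_i+q_i^{-1}$ with $\delta_1\delta_2=d$. Suppose that $a=\delta_1f$ and $b=\delta_2e$ satisfy
\begin{equation}\label{eq:TL}
a_ia_ja_i=a_i,\qquad b_ib_jb_i=b_i,\qquad a_ib_j=b_ja_i\qquad\text{for }\{i,j\}=\{1,2\}.
\end{equation}
Then $n(q_1)=n_1$ and $n(q_2)=n_2$, and there is a monoidal equivalence $\Cc_{q_1,q_2}\simeq\Cc$ preserving $X$.
\end{prop}

\begin{proof}
Let $\T$ be the monoidal category with objects $0,1,2,\dots$ and $\T(k,l)=\TL_{\delta_1}(k,l)\otimes_\C\TL_{\delta_2}(k,l)$. Its generating object has the self-duality $(\Cup\boxtimes\Cup,\Cap\boxtimes\Cap)$, with loop value $d$. We use the symbols $\Cup,\Cap,U,p$ in $\T$ as in $\Cc$.

\medskip\noindent\textbf{Step 1: a monoidal functor $F:\T\to\Cc$.}
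We have $a^2=\delta_1a$, $b^2=\delta_2b$ and $ab=ba$. So (T1) and \eqref{eq:TL} give algebra maps
\[ \phi_k:\T(k,k)\to\End(X^k),\qquad U_i\boxtimes1\mapsto a_i,\quad 1\boxtimes U_i\mapsto b_i. \]
They satisfy $\phi_{k+l}(g\otimes h)=\phi_k(g)\otimes\phi_l(h)$ and $\phi_2(p)=ef=p$.

Other morphisms are turned into endomorphisms by adding cups and caps on the right. For $N=k+2r$ define, in both categories,
\[ \iota_k=\id_k\otimes\Cup^{\otimes r},\qquad \pi_k=\id_k\otimes(d^{-1}\Cap)^{\otimes r}. \]
Then $\pi_k\iota_k=\id_k$, and $\iota_k\pi_k=\id_k\otimes p^{\otimes r}$ is preserved by $\phi_N$. The space $\T(k,l)$ vanishes unless $k\equiv l \pmod 2$. In that case take $N\geq k,l$ of the same parity and put
\[ F(g)=\pi_l\,\phi_N(\iota_l\,g\,\pi_k)\,\iota_k\qquad\text{for } g\in\T(k,l). \]
Increasing $N$ by $2$ tensors $\iota_lg\pi_k$ with $p$, and does not change $F(g)$. Since $\phi_N$ preserves $\iota_l\pi_l$, the map $F$ respects composition. By the formula, $F$ agrees with $\phi_k$ on endomorphisms, preserves $\id_k\otimes\Cup$ and $\id_k\otimes\Cap$, and satisfies $F(\id\otimes g)=\id\otimes F(g)$.

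It remains to see that $F(g\otimes\id)=F(g)\otimes\id$. This holds for endomorphisms. It holds for $\id_k\otimes\Cup$ and $\id_k\otimes\Cap$ because
\[ \Cup\otimes\id=U_1(\id\otimes\Cup)\qquad\text{and}\qquad\Cap\otimes\id=(\id\otimes\Cap)U_1 \]
in both categories. Every $g=\pi_l(\iota_lg\pi_k)\iota_k$ is a composite of such morphisms, so $F$ is monoidal.

\medskip\noindent\textbf{Step 2: the parameters.}
Extend $F$ to the Cauchy completion of $\T$. As $\one$ is a summand of $V^2$, this completion contains $V^k\boxtimes V^l$ whenever $k+l$ is even. So $\xi^k\eta^l\mapsto[F(V^k\boxtimes V^l)]$ is a ring homomorphism from the even part of $\Z[\xi,\eta]$ to $K_{n_1,n_2}$. It sends the generators $\xi\eta,\xi^2,\eta^2$ to $[X],[A],[B]$, so it is the quotient map.

Suppose that $i=\min(n_1,n(q_1))$ is finite, and take $j\in\{0,1\}$ of the same parity. By (T2), the object $W=F(V_i\boxtimes V_j)$ has class $S_i(\xi)S_j(\eta)$. Hence $W$ is zero if $i=n_1$, and simple otherwise. It also has a self-duality with loop value $S_i(\delta_1)\delta_2^{\,j}$. Simple objects have non-zero loop value, so $i=n_1$ if and only if $S_i(\delta_1)=0$, that is, if and only if $i=n(q_1)$. Therefore $n(q_1)=n_1$, and in the same way $n(q_2)=n_2$.

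\medskip\noindent\textbf{Step 3: counting dimensions.}
Let $\N$ be the radical of the trace pairing on $\T$. This pairing is the product of the pairings on the two factors, so $\T/\N$ is the full subcategory of $\Cc_{q_1,q_2}$ on the powers of $X$. If $F(g)=0$, then $F$ kills every scalar $\tr(hg)$, and so $g\in\N$. Hence
\[ \dim\Hom_{\Cc_{q_1,q_2}}(X^k,X^l)\leq\dim\bigl(\T(k,l)/\ker F\bigr)\leq\dim\Hom_\Cc(X^k,X^l). \]
By Step 2 the two categories have the same fusion rules, so both inequalities are equalities. Thus $F$ induces a fully faithful monoidal functor $\T/\N\to\Cc$. Since $X$ generates $\Cc$, its extension to the Cauchy completion $\Cc_{q_1,q_2}$ is an equivalence.
\end{proof}

\section{Monoidal Classification}\label{sec:monoidal}

We keep the category $\Cc$ and the notation of Section~\ref{sec:prelim}. Our aim is to establish the relations \eqref{eq:TL}.

\subsection{Planar calculations}

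Let $m=\id\otimes\Cap\otimes\id$ and $\Delta=\id\otimes\Cup\otimes\id$ be the multiplication and comultiplication of $X^2$, so that $\Delta m=U_2$. The \emph{Fourier transform} (one-click rotation) and the \emph{convolution} on $R$ are
\[ \hat g=(\Cap\otimes\id_2)(\id\otimes g\otimes\id)(\id_2\otimes\Cup),\qquad g*h=m(g\otimes h)\Delta. \]
The zigzag identities give $\hat1=U$, $\hat p=d^{-1}$ and $\widehat{g*h}=\hat h\hat g$. They also show that bending up the last input strand, $\Phi\mapsto(\Phi\otimes\id)(\id_3\otimes\Cup)$, has the effect
\begin{equation}\label{eq:bend}
u\,m(g\otimes h)\ \longmapsto\ u_1\hat h_2\,g_1\qquad(u,g,h\in R).
\end{equation}

Rotating $g$ twice gives its dual morphism. The dual of the projection onto a summand $Z$ of $X^2$ is a projection onto $Z^*\cong Z$. As $X^2$ is multiplicity free, it follows that
\[ \hat{\hat g}=g\qquad\text{for all }g\in R. \]

Our hypotheses have two symmetries. Exchanging the indices of $X_{i,j}$ swaps $e$ with $f$ and $n_1$ with $n_2$. Reversing the tensor product preserves the fusion rules and swaps the subscripts $1$ and $2$ in $\End(X^3)$. It replaces the Fourier transform by its inverse, which we have just seen is the same map.

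\begin{lem}\label{lem:exchange}
The element $\hat e^{\,2}$ is a scalar multiple of $\hat e$, and for all $g\in R$ we have
\begin{align}
e_1\hat g_2e_1&=(\widehat{eg})_2\,e_1,\label{eq:master}\\
e_1\hat e_2&=\hat e_2e_1=e_1U_2e_1,\label{eq:comm}\\
e_1\hat f_2e_1&=d^{-1}e_1.\label{eq:jones}
\end{align}
These identities remain true if $e$ and $f$ are exchanged, or if the subscripts $1$ and $2$ are exchanged.
\end{lem}

\begin{proof}
Let $A'=X_{0,2}\oplus X_{2,2}$ be the image of $1-e$. The simple summands of $A$ and $A\otimes A$ have second index $0$, while those of $A'$, $A\otimes A'$ and $A'\otimes A$ have second index $2$. So there are no non-zero morphisms $A\otimes A\to A'$, $A\otimes A'\to A$ or $A'\otimes A\to A$. Consequently
\begin{equation}\label{eq:expect}
e\,m(e\otimes g)=e\,m(e\otimes eg)=m(e\otimes eg),\qquad e\,m(1\otimes e)=e\,m(e\otimes e)=m(e\otimes e).
\end{equation}
By \eqref{eq:bend}, these become \eqref{eq:master} and $e_1\hat e_2=\hat e_2e_1$. Putting $g=1$ and $g=f$ in \eqref{eq:master} gives the rest of \eqref{eq:comm}, and \eqref{eq:jones}.

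Composing the first identity of \eqref{eq:expect}, for $g=1$, with $\Delta$ gives $e(e*1)=e*e$. Now $e*1$ lies in $\End(X)\otimes\id$, so it is a scalar. Hence $e*e\in\C e$, and so $\hat e^{\,2}\in\C\hat e$. The last sentence of the lemma follows from the two symmetries.
\end{proof}

\begin{lem}\label{lem:product}
We have $\hat e\hat f=p$.
\end{lem}

\begin{proof}
Let $\mu:A\otimes B\to X^2$ be the restriction of $m$, and let $\nu=(e\otimes f)\Delta:X^2\to A\otimes B$. In $\End(X^4)$, the mirror image of \eqref{eq:comm} for $f$ gives $f_3U_2f_3=\hat f_2f_3$. Using \eqref{eq:jones} we find
\[ (e\otimes f)\Delta m(e\otimes f)=e_1(f_3U_2f_3)e_1=e_1\hat f_2e_1f_3=d^{-1}\,e\otimes f. \]
Thus $\nu\mu=d^{-1}$. But $A\otimes B\cong X^2$, as both have class $\xi^2\eta^2$, and a one-sided inverse in a finite-dimensional algebra is two-sided. So $e*f=\mu\nu=d^{-1}$. Its Fourier transform is $\hat f\hat e=d^{-1}U=p$.
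\end{proof}

\begin{lem}\label{lem:fourier}
If $(n_1,n_2)\neq(3,3)$, then $\hat e=\lambda f$ for some $\lambda\in\C^\times$.
\end{lem}

\begin{proof}
The conclusion is symmetric in $e$ and $f$, because the Fourier transform is an involution. If $n_1=2$ then $e=p$ and $f=1$, and it is clear. By symmetry we may therefore assume that $n_2\geq4$, so that $X_{1,3}\neq0$.

Since $fR$ is spanned by $f$ and $p$, we can write $f\hat e=\lambda f+\kappa p$. The versions of \eqref{eq:master} and \eqref{eq:comm} for $f$, with $g=\hat e$, give
\[ f_1e_2f_1=\lambda\,f_1U_2f_1+\kappa d^{-1}f_1. \]
Let both sides act on $\Hom(X_{1,3},X^3)$. The object $X_{1,3}$ occurs in $B\otimes X$ but not in $X\otimes A$ or $X$. So $f_1$ acts non-trivially, while $e_2$ and $U_2$ act as zero. Hence $\kappa=0$ and $f\hat e=\lambda f$. Multiplying by $p\hat f$ and using Lemma~\ref{lem:product} gives $p=\lambda p\hat f$, so $\lambda\neq0$.

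The algebra $R$ is spanned by $1,\hat e,\hat f,p$, since these are, up to scalars, the Fourier transforms of $p,e,f,1$. By Lemmas~\ref{lem:exchange} and~\ref{lem:product}, the ideal $\hat eR$ is therefore spanned by $\hat e$ and $p$. It contains $f$, which is not a multiple of $p$. Thus $\hat e$ is a combination of $f$ and $p$, and so $\hat e=f\hat e=\lambda f$.
\end{proof}

\subsection{Identifying the category}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Suppose first that $(n_1,n_2)\neq(3,3)$. Substitute $\hat e=\lambda f$ and $\hat f=\lambda^{-1}e$ into \eqref{eq:comm}, \eqref{eq:jones} and their symmetric versions. For $\{i,j\}=\{1,2\}$ this gives
\[ e_if_j=f_je_i,\qquad e_ie_je_i=\lambda d^{-1}e_i,\qquad f_if_jf_i=(\lambda d)^{-1}f_i. \]
Choose $\delta_1$ with $\delta_1^2=\lambda d$, and put $\delta_2=d/\delta_1$, so that $\delta_2^2=d/\lambda$. Then $a=\delta_1f$ and $b=\delta_2e$ satisfy \eqref{eq:TL}. Writing $\delta_i=q_i+q_i^{-1}$, Proposition~\ref{prop:rec} gives $\Cc\simeq\Cc_{q_1,q_2}$ with $n(q_i)=n_i$.

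Now let $n_1=n_2=3$. By \cite[Theorem 3.2 and Section 4]{TY98}, there are exactly four tensor categories with these fusion rules up to monoidal equivalence, two of which are $\Rep(D_8)$ and $\Rep(Q_8)$. For $q=e^{\pi i/4}$, the categories $\Cc_{q,q}$ and $\Cc_{q,-q}$ are inequivalent, as the only non-invertible simple object has loop value $2$ in one and $-2$ in the other. Neither has a symmetric braiding. Indeed, by part 2 of the theorem, any braiding acts on $X_{2,2}\subset X^2$ by $s_1s_2$ and on $X_{0,2}\subset X^2$ by $-s_1^{-3}s_2$, and the ratio of these is $-s_1^4=\pm i$. So neither is the representation category of a group, and they are the other two categories.

Finally we check the listed equivalences. The category $\A_q$ depends only on $q+q^{-1}$, and swapping the Deligne factors gives $\Cc_{q_1,q_2}\simeq\Cc_{q_2,q_1}$. The relations \eqref{eq:TL} hold in $\Cc_{q_1,q_2}$, and are unaffected when $\delta_1$ and $\delta_2$ both change sign. So Proposition~\ref{prop:rec} gives $\Cc_{q_1,q_2}\simeq\Cc_{-q_1,-q_2}$.
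\end{proof}

\section{Braided Classification}\label{sec:braid}

We now work in $\Cc_{q_1,q_2}$, with $a=U\boxtimes1$ and $b=1\boxtimes U$. Since $X$ is a generator, a braiding is determined by $c=c_{X,X}$. The hexagon axiom gives $c_{X^2,X}=c_1c_2$, and naturality with respect to $a$ and $\Cup$ gives
\begin{equation}\label{eq:nat}
c_1c_2\,a_1=a_2\,c_1c_2,\qquad c_1c_2(\Cup\otimes\id)=\id\otimes\Cup.
\end{equation}
The first equation will show that $c$ factorises, and the second will determine the factors.

\begin{lem}\label{lem:pure}
We have $c=t\boxtimes t'$ for some $t\in\End_{\A_{q_1}}(V^2)$ and $t'\in\End_{\A_{q_2}}(V^2)$.
\end{lem}

\begin{proof}
If $n_1$ or $n_2$ is $2$, then one of these two algebras is $\C$ and there is nothing to prove. So let $n_1,n_2\geq3$. In each $\A_{q_i}$, any four of the five diagrams $1,U_1,U_2,U_1U_2,U_2U_1$ in $\End(V^3)$ are then linearly independent. For $n_i\geq4$ there is no relation among the five, and for $n_i=3$ the only relation is the vanishing of the Jones--Wenzl idempotent $1-\delta_i(U_1+U_2)+U_1U_2+U_2U_1$.

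Write $c=g+hb$ with $g=\alpha+\beta a$ and $h=\gamma+\epsilon a$. Expand the first equation of \eqref{eq:nat} in terms of $1,b_1,b_2,b_1b_2$. The coefficients of $b_2$ give $g_1h_2a_1=a_2g_1h_2$, that is,
\[ (\alpha\gamma+\delta_1\beta\gamma+\beta\epsilon)\,a_1+\alpha\epsilon\,a_2a_1=(\alpha\gamma+\delta_1\alpha\epsilon+\beta\epsilon)\,a_2+\beta\gamma\,a_2a_1. \]
Hence $\alpha\epsilon=\beta\gamma$, which says that $c=\alpha+\beta a+\gamma b+\epsilon ab$ is a pure tensor.
\end{proof}

\begin{lem}\label{lem:kauffman}
In $\A_q$, the solutions $t\in\End(V^2)$ of
\begin{equation}\label{eq:cup}
t_1t_2(\Cup\otimes\id)=\id\otimes\Cup
\end{equation}
are the elements $\sigma(s)$ with $s^2=-q^{\pm1}$. If $n(q)\geq3$, different $s$ give different solutions. There are two solutions if $n(q)=2$ or $q^2=1$, and four otherwise.
\end{lem}

\begin{proof}
For $t=s+s'U$ we have
\[ t_1t_2(\Cup\otimes\id)=(s^2+\delta ss'+s'^2)(\Cup\otimes\id)+ss'(\id\otimes\Cup). \]
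So each $\sigma(s)$ with $s^2+s^{-2}=-\delta$, or equivalently $s^2=-q^{\pm1}$, is a solution. If $n(q)\geq3$, then $\Cup\otimes\id$ and $\id\otimes\Cup$ are linearly independent, and there are no other solutions. Moreover $1$ and $U$ are independent, so $t$ determines $s$. If $n(q)=2$, then $t$ is a scalar, and \eqref{eq:cup} determines $t^2$. So there are exactly two solutions, namely $\sigma(s)$ and $\sigma(-s)=-\sigma(s)$ for any one admissible $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
By (T4), each $\sigma(s_1)\boxtimes\sigma(s_2)$ comes from a braiding on $\A_{q_1}\boxtimes\A_{q_2}$, which restricts to $\Cc_{q_1,q_2}$.

Conversely, given a braiding, write $c=t\boxtimes t'$ as in Lemma~\ref{lem:pure}. The second equation of \eqref{eq:nat} is then an equality of non-zero pure tensors. So $t$ and $t'$ satisfy \eqref{eq:cup} up to mutually inverse scalars. The factorisation is unique up to $(t,t')\mapsto(zt,z^{-1}t')$ with $z\in\C^\times$, and this multiplies the two scalars by $z^2$ and $z^{-2}$. We can therefore arrange that both $t$ and $t'$ satisfy \eqref{eq:cup}, and this fixes the pair up to a common sign.

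Braidings thus correspond bijectively to pairs of solutions of \eqref{eq:cup}, taken modulo a common sign. Lemma~\ref{lem:kauffman} gives the stated parameterisation, and the counts $4\cdot4/2=8$, $\,4\cdot2/2=4$ and $2\cdot2/2=2$.
\end{proof}

\end{document}
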